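# Exotic smooth structures on $E(n)\#Z$: a short proof by degree theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura proved that the elliptic surface $E(n)$ has infinitely many smooth structures that remain distinct after connected sum with any number of manifolds $S^2\times\Sigma$ (with $\Sigma$ of positive genus) and $S^1\times Y$. We give a short proof. The gluing theory is replaced by the stability of a Leray–Schauder degree under uniformly small perturbations.

## 1. Introduction

Manifolds are smooth, closed and oriented. Let $E(n)$ be the simply connected elliptic surface without multiple fibres that has Euler characteristic $12n$, signature $\sigma=-8n$ and $b^+=2n-1$. We orient every manifold homeomorphic to $E(n)$ so that $\sigma<0$.

Throughout, $Z$ denotes a connected sum of a positive number of manifolds, each of the form $S^2\times\Sigma$ with $\Sigma$ a surface of positive genus, or $S^1\times Y$ with $Y$ a 3-manifold. (Orientability of $Y$ is implicit in [N] as well.)

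**Theorem 1** (Nakamura [N, Theorem 1.1]). *For every $n\ge1$ there are manifolds $X_1,X_2,\dots$ homeomorphic to $E(n)$ such that, for every $Z$, the manifolds $X_1\#Z,\ X_2\#Z,\dots$ are pairwise non-diffeomorphic.*

### Previous work

Nakamura's idea, which we keep, is to twist the Seiberg–Witten equations by a real line bundle $L$ with $H^2(Z;L)=0$. The difficulty is the connected sum formula for the twisted equations. He proves it by gluing moduli spaces. This requires the three-dimensional theory, exponential decay, weighted spaces and transversality on cylindrical ends, and a proof that the gluing map is bijective [N, §§4–6 and Appendix].

The other known route to such formulas is Bauer's [Ba], which compares the monopole maps of a connected sum and a disjoint union. Wu [Wu] recently adapted it to the twisted equations, for summands with vanishing (twisted) first Betti number. Baraglia [Bar] has related formulas in Real Seiberg–Witten theory. Bauer's argument uses weighted estimates on cylindrical ends, exponential decay, and three homotopies of the equations, each with its own pointwise bounds.

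### What is new

The new contribution is the proof of the connected sum formula, Proposition 7. It rests on three observations.

1. The connection can be eliminated using *any* right inverse of $d^+$. The only unknown is then the spinor, and the only symmetry needed is $\Phi\mapsto-\Phi$. First Betti numbers play no role.
2. The quadratic term can be truncated. It is then Lipschitz on $L^2$, and one integration by parts gives the a priori bound.
3. As a scalar-flat neck shrinks, the resulting maps for $X\#Z$ converge to the map for $X\sqcup Z$, uniformly on bounded subsets of one fixed Hilbert space.

We need no cylindrical ends, weighted spaces or decay estimates, and no regularity or transversality for solutions on $X\#Z$ or $Z$. The proof also treats $n=1$ together with the other cases; the corresponding gluing theorem of [N] assumes $b^+\ge2$.

Several ideas are borrowed. Finite-dimensional approximation of the monopole map is due to Furuta and Bauer [BF], and the comparison with the disjoint union to Bauer [Ba]. The conformally invariant parametrix for $d^+$ follows [DK, §7.2]. Convergence of Dirac operators across thin necks is familiar from [BD].

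### Quoted results

We use standard elliptic theory, the index theorem, the Leray–Schauder degree, and the following classical facts. In (F1) and (F2), $X$ is homeomorphic to $E(n)$.

**(F1)** Let $c\in H^2(X;\mathbb Z)$ be characteristic, with $c\ne0$ and $c^2=0$. For any metric and a generic small perturbation, the ordinary Seiberg–Witten moduli space of $c$ is a finite set of regular irreducible points. Its parity $SW(X,c)=SW(X,-c)\in\mathbb Z/2$ is independent of these choices. (For $n=1$ this is the small-perturbation invariant.) The set $\mathcal K(X)$ of such classes with $SW(X,c)=1$ is finite. See [Mo, Chapters 5–6].

**(F2)** If $X$ is Kähler and its canonical class $K$ has positive degree, then $K\in\mathcal K(X)$. See [Wi] and [Mo, §7.3].

**(F3)** For odd $k\ge3$, the elliptic surface $E(n)_{k,k+2}$ with two multiple fibres of multiplicities $k$ and $k+2$ is Kähler and homeomorphic to $E(n)$. Its fibre class is $k(k+2)\varphi$ for an integral class $\varphi$, and $K=(nk(k+2)-2k-2)\varphi$. See [GS, §3.3].

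We prove the following cancellation statement.

**Theorem 2.** *Let $X$ and $X'$ be homeomorphic to $E(n)$. If $X\#Z$ and $X'\#Z$ are diffeomorphic, then some isomorphism $H^2(X;\mathbb Z)\to H^2(X';\mathbb Z)$ carries $\mathcal K(X)$ onto $\mathcal K(X')$.*

*Proof of Theorem 1 from Theorem 2.* By (F1)–(F3), the largest divisibility of a class in $\mathcal K(E(n)_{k,k+2})$ is finite and at least $k^2-2$. Choose infinitely many $k$ for which these numbers are distinct. This choice does not depend on $Z$, and Theorem 2 distinguishes the connected sums. ∎

## 2. Counting pairs of zeros

Let $\mathcal E,\mathcal F$ be real Hilbert spaces. Consider maps
$$f=T+C:\mathcal E\to\mathcal F\oplus\mathbb R^b,$$
where $T$ is linear Fredholm of index zero and $C$ is *compact*: it is continuous and sends bounded sets to relatively compact sets. Such a map is proper on closed bounded sets. In particular, it is bounded away from zero on any closed bounded set where it does not vanish.

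If $U$ is bounded and open and $f$ has no zero on $\partial U$, there is a Leray–Schauder degree $\deg(f,U)\in\mathbb Z/2$. It is multiplicative under products, and it counts the zeros if they are nondegenerate. By Borsuk's theorem, it equals $1$ if $f$ is odd and $U$ is a ball about $0$. See [De, §8].

Call $f$ *symmetric* if its $\mathcal F$-component is odd and its $\mathbb R^b$-component is even. The usual construction of the degree also counts pairs $\pm v$ of zeros.

**Lemma 3.** *To each symmetric $f$ with bounded zero set and $f(0)\ne0$ one can assign $N(f)\in\mathbb Z/2$, with the following properties.*

*(a) Let $f_t=T_t+C_t$ be a symmetric homotopy, with $T_t$ norm-continuous and $C_t(v)$ compact in $(t,v)$. Suppose a ball $B$ about $0$ contains the zeros of $f_0$ and $f_1$, and no $f_t$ has a zero on $\partial B\cup\{0\}$. Then $N(f_0)=N(f_1)$.*

*(b) $N$ is unchanged by linear isomorphisms of $\mathcal E$, $\mathcal F$ or $\mathbb R^b$, and by taking the product with the identity of a Hilbert space added to $\mathcal E$ and $\mathcal F$.*

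*(c) If the zeros lie in $U\cup-U$, where $U$ is bounded and open and $\overline U\cap-\overline U=\emptyset$, then $N(f)=\deg(f,U)$.*

*Proof.* Let $T'+C'$ be the $\mathcal F$-component of $f$, so that $T'$ has index $b$. Take an open ball $B$ about $0$ containing the zeros, and $\delta>0$ with $|f|\ge2\delta$ on $\partial B$. Choose a finite-dimensional subspace $W\subset\mathcal F$ such that $W+\operatorname{im}T'=\mathcal F$ and $C'(\overline B)$ lies within $\delta$ of $W$. Then $V=T'^{-1}(W)$ has dimension $\dim W+b$.

Let $f_W$ be $f|_V$ followed by orthogonal projection to $W\oplus\mathbb R^b$. It is symmetric and has no zero on $\partial B\cup\{0\}$. It therefore defines a section, with compact zero set, of a vector bundle of rank $\dim V$ over the manifold $((V\cap B)\setminus0)/\pm1$. Let $N(f)$ be the parity of the number of zeros of a transverse approximation to this section.

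Enlarging $W$ changes $f_W$, up to homotopy, by a product with a linear isomorphism. So $N(f)$ is independent of $W$ and, by taking $W$ large, of $B$. A single $W$ serves for a whole homotopy. This gives (a), and also independence of the decomposition $T+C$, by linear interpolation. Property (b) is immediate. In (c), for large $W$ the zeros of $f_W$ in $B$ lie in $U\cup-U$, and $\deg(f,U)$ is by definition their mod 2 count in $U$. ∎

## 3. The invariant

### Twisted spin$^c$ structures

Let $M$ be a Riemannian 4-manifold, possibly disconnected. A *twisted structure* $\mathfrak s$ consists of a Euclidean real line bundle $L$, a Euclidean real Clifford module $S=S^+\oplus S^-$, and a bundle map $L\to\operatorname{End}S$. We require each local unit section $i$ of $L$ to act as a complex structure making $S$ the spinor bundle of an ordinary spin$^c$ structure. These are Nakamura's $\mathrm{Spin}^{c_-}$-structures. If $L$ is trivialized, $\mathfrak s$ is an ordinary spin$^c$ structure.

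The local formulas of spin$^c$ geometry are invariant under $i\mapsto-i$, so they hold with the flat bundle $L$ in place of $i\mathbb R$. Thus the spin$^c$ connections $A$ form an affine space over $\Omega^1(L)$. Let $F_A\in\Omega^2(L)$ be half the curvature of the local determinant connection. Then
$$F_{A+a}=F_A+da,\qquad D_{A+a}\Phi=D_A\Phi+a\cdot\Phi.$$
With $s$ the scalar curvature, the Weitzenböck formula on $S^+$ reads
$$D_A^*D_A=\nabla_A^*\nabla_A+\tfrac s4+F_A^+\cdot{}\tag{1}$$
Clifford multiplication identifies $\Lambda^+\otimes L$ with the traceless Hermitian endomorphisms of $S^+$. Put $q(\Phi)=2\Phi\Phi^*-|\Phi|^2\in\Lambda^+\otimes L$, so that $q(\Phi)\cdot\Phi=|\Phi|^2\Phi$.

Put $c=[F_A]/\pi\in H^2(M;L)$; for trivialized $L$ this is $\pm c_1(\mathfrak s)$. Let $b$ be the positive index of the intersection form on $H^2(M;L)$. By Hodge theory, $b=\dim\operatorname{coker}d^+$ on $L$-valued forms. Also
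$$\operatorname{ind}_{\mathbb R}D_A=(c^2-\sigma(M))/4.\tag{2}$$
Indeed, on the double cover defined by $L$ the structure is ordinary, and the spinors on $M$ are a real form of the spinors on the cover. So the real index on $M$ is the complex index $(2c^2-2\sigma(M))/8$ on the cover.

Call $\mathfrak s$ *admissible* if
$$c\ne0,\qquad c^2\ge0,\qquad\operatorname{ind}_{\mathbb R}D_A=b+1.$$

Over a ball or over $S^3\times[0,1]$, every twisted structure is isomorphic to the one given by the spin structure. Hence structures $\mathfrak s$ on $X$ and $\mathfrak t$ on $Z$, with $L$ trivialized over the two balls, glue to a structure $\mathfrak s\#\mathfrak t$. Every twisted structure on $X\#Z$ arises in this way. Mayer–Vietoris gives an orthogonal splitting
$$H^2(X\#Z;L)=H^2(X;L)\oplus H^2(Z;L),\tag{3}$$
and likewise with coefficients in the integer lattice of $L$. So $c$, $b$ and the index are the same for $X\#Z$ as for $X\sqcup Z$.

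### An equation for the spinor alone

We make four choices.

* A smooth connection $A$.
* A bounded real linear functional $\ell$ on $L^2(S^+)$.
* A *truncation*. Take $\kappa\ge1$ with $s/4\ge1-\kappa$. Take a smooth, nondecreasing, eventually constant function $\tau$ with $\tau(t)=t$ for $t\le\kappa$. Put
$$Q(\Phi)=\tau(|\Phi|^2)\,|\Phi|^{-2}q(\Phi).$$
This smooth bundle map is bounded, as are its fibrewise derivatives. In particular it is Lipschitz on $L^2$.
* A *gauge*. By this we mean a pair of bounded linear maps
$$G:L^2(\Lambda^+\otimes L)\to L^2_1(\Lambda^1\otimes L),\qquad h:L^2(\Lambda^+\otimes L)\to\mathbb R^b$$
such that $d^+G\omega=\omega$ whenever $h\omega=0$. Comparing codimensions shows that $h$ is onto and $\ker h=\operatorname{im}d^+$.

One example is the *Hodge gauge*. There $h$ is the harmonic projection $\Pi$, written in a basis, and $G$ is $(d^+)^*$ composed with the Green operator of $d^+(d^+)^*$. It satisfies $d^+G=1-\Pi$.

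Define the symmetric map $f:L^2_1(S^+)\to\big(L^2(S^-)\oplus\mathbb R\big)\oplus\mathbb R^b$ by
$$f(\Phi)=\big(D_A\Phi+(G\omega)\cdot\Phi,\ \ \ell(\Phi),\ \ h\omega\big),\qquad\omega=Q(\Phi)-F_A^+.\tag{4}$$
At a zero of $f$, the form $a=G\omega$ satisfies
$$D_{A+a}\Phi=0,\qquad F^+_{A+a}=Q(\Phi).\tag{5}$$

We will use the following elementary fact. It follows from Hölder's inequality on approximating $a$ in $L^4$ by bounded forms.

**(∗)** If $a_\nu\to a$ in $L^4$, and $\Phi_\nu\to\Phi$ in $L^2$ with $\Phi_\nu$ bounded in $L^4$, then $a_\nu\cdot\Phi_\nu\to a\cdot\Phi$ in $L^2$.

**Lemma 4.** *(a) The map $f-(D_A,0,0)$ sends weakly convergent sequences to norm convergent ones, with the expected limit. In particular it is compact.*

*(b) The zeros of $f$ are bounded in $L^2_1$. The bound depends only on the truncation and on upper bounds for the volume, the Sobolev constant of $L^2_1\subset L^4$, $\|F_A\|_2$ and $\|G\|_{L^2\to L^4}$.*

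*Proof.* (a) A weakly convergent sequence in $L^2_1$ converges in $L^2$ and is bounded in $L^4$. So $\omega$ converges in $L^2$ and $G\omega$ in $L^4$. Apply (∗).

(b) The integrated form of (1) holds for $a,\Phi\in L^2_1$ by density. Together with (5) it gives
$$0=\int|\nabla_{A+a}\Phi|^2+\big(\tfrac s4+\tau(|\Phi|^2)\big)|\Phi|^2.$$
Considering $t\le\kappa$ and $t\ge\kappa$ separately shows that $(s/4+\tau(t))t\ge t-\kappa^2$. Hence
$$\|\nabla_{A+a}\Phi\|_2^2+\|\Phi\|_2^2\le\kappa^2\operatorname{vol}(M).$$
The Kato and Sobolev inequalities now bound $\|\Phi\|_4$. Since $Q$ is bounded, $\|\omega\|_2$ and $\|a\|_4$ are bounded. Finally, $\|\nabla_A\Phi\|_2\le\|\nabla_{A+a}\Phi\|_2+\|a\|_4\|\Phi\|_4$. ∎

**Lemma 5.** *If $\mathfrak s$ is admissible, then $N(M,\mathfrak s):=N(f)$ is defined. It is independent of the four choices and of the metric.*

*Proof.* The operator $(D_A,0,0)$ has index zero. If $f(0)=0$, then (5) represents $c$ by an anti-self-dual form, which is impossible because $c\ne0$ and $c^2\ge0$. So $N(f)$ is defined, by Lemma 4.

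For a fixed metric, $h$ is unique up to an automorphism of $\mathbb R^b$, while $A,\ell,\tau,G$ range over convex sets. Along a path of metrics, identify the tangent bundles isometrically. This identifies the bundles $S$ and $\Lambda^+$. Use a path of connections, a single truncation, and the Hodge gauges, which vary continuously in norm because $b$ is constant. In both cases Lemma 4 holds uniformly along the path, and Lemma 3 applies. ∎

## 4. The disjoint union

**Proposition 6.** *Let $X$ and $c$ be as in (F1), and let $\mathfrak s_c$ be the corresponding spin$^c$ structure. Let $\mathfrak t$ be any twisted structure on $Z$ with $H^2(Z;L)=0$. Then $\mathfrak s_c\sqcup\mathfrak t$ is admissible, and*
$$N(X\sqcup Z,\mathfrak s_c\sqcup\mathfrak t)=SW(X,c).$$

*Proof.* On $X$ we have $b=2n-1$, and the index is $2n$ by (2). On $Z$ both numbers vanish, since $\sigma(Z)=0$. This proves admissibility.

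Use the Hodge gauge, and let $\ell$ depend only on $\Phi|_X$. Then $f=f_X\times f_Z$, where $f_Z(\Phi)=D_A\Phi+(G\omega)\cdot\Phi$. The map $f_Z$ is odd, and its zeros lie in a ball $B_Z$ by Lemma 4. Borsuk's theorem gives $\deg(f_Z,B_Z)=1$.

On $X$, add to $\omega$ a generic small smooth form $\eta$ as in (F1), acting on $S^+$ with norm at most $\frac12$. Along the homotopy $t\eta$, the origin does not become a zero, and the proof of Lemma 4(b) applies with $\frac12\|\Phi\|_2^2$ in place of $\|\Phi\|_2^2$. So $N$ is unchanged.

Since $b_1(X)=0$, the zeros of $f_X$ now correspond exactly to the solutions of
$$d^*a=0,\qquad D_{A+a}\Phi=0,\qquad F^+_{A+a}=Q(\Phi)+\eta\tag{6}$$
with $\ell(\Phi)=0$. As $Q$ is bounded, a solution of (6) has $a\in L^p_1$ for all finite $p$, and it is smooth by bootstrapping. At a positive maximum of $|\Phi|^2$, formula (1) gives $s/4+\tau(|\Phi|^2)\le\frac12$. Thus $|\Phi|^2<\kappa$ everywhere. The same bound holds for the untruncated equations. Therefore (6) has the same solutions, with the same linearizations, as the ordinary Seiberg–Witten equations in Coulomb gauge.

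By (F1) these solutions form $m$ circles $\{(a,e^{i\theta}\Phi)\}$, with $m\equiv SW(X,c)$, and the kernel of the linearization is the tangent line to the circle. Choose $\ell$ not vanishing identically on any of the circles. It then has exactly two zeros on each, and they are simple and opposite.

So $f_X$ has $m$ pairs of zeros. It is differentiable, because $Q$ has bounded second derivatives and $L^2_1\subset L^4$. At each zero its derivative is injective and of index zero, hence invertible. Let $U$ be a union of small balls about one zero from each pair. By Lemma 3(c),
$$N(f)=\deg(f_X,U)\,\deg(f_Z,B_Z)=m\pmod 2.\qquad∎$$

## 5. The connected sum

**Proposition 7.** *If $\mathfrak s\sqcup\mathfrak t$ is an admissible twisted structure on $X\sqcup Z$, then*
$$N(X\#Z,\mathfrak s\#\mathfrak t)=N(X\sqcup Z,\mathfrak s\sqcup\mathfrak t).$$

The proof works for any two summands. Constants $C$ are independent of the small parameter $\varepsilon$, and $\varepsilon_\nu$ denotes any sequence tending to $0$.

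### Step 1. The neck

Give $M_0=X\sqcup Z$ a metric $g$ for which each component contains a Euclidean ball of radius $3$. Choose $A$ trivial on these balls, and let $r$ be the distance to their centres. Form $M_\varepsilon\cong X\#Z$ from $\{r>\varepsilon^2\}$ by identifying the two annuli $\{\varepsilon^2<r<1\}$ through the quaternionic inversion $y\mapsto\varepsilon^2y^{-1}$. Let $p:\{r>\varepsilon^2\}\to M_\varepsilon$ be the quotient map.

Fix a smooth cutoff $\chi(r)\in[0,1]$, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put
$$g_\varepsilon=u^2g,\qquad u=1+\varepsilon^2\chi(r)/r^2.$$
The inversion is an isometry of $g_\varepsilon$, so this metric descends to $M_\varepsilon$; it is the Schwarzschild neck. Since $r^{-2}$ is harmonic on $\mathbb R^4\setminus0$, the scalar curvature vanishes for $r\le1$. It is therefore uniformly bounded on $M_\varepsilon$, and we can use one truncation for all $\varepsilon$.

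Keep the bundles $L,S$ and the determinant connection, and rescale Clifford multiplication. Over the two annuli these data are the spinor bundles and spin connections of isometric simply connected manifolds, so they glue. We obtain $\mathfrak s\#\mathfrak t$, with a connection of curvature $F_A$ and a Dirac operator $D_\varepsilon$. These define the $L^2_1$ norm on $M_\varepsilon$. All the data converge smoothly to those of $M_0$ away from the two centres.

The map $p$ identifies $\{r>\varepsilon\}$ with the complement of a 3-sphere in $M_\varepsilon$. *We regard $L^2$ and $L^4$ sections over $M_\varepsilon$ as sections over $M_0$ that vanish for $r\le\varepsilon$.* The norms are uniformly equivalent, since $1\le u\le2$ on $\{r>\varepsilon\}$. Clifford multiplication by 1-forms and the map $Q$ acquire factors $u^{-1}$ and $u^2$. These factors are bounded and tend to $1$ almost everywhere, so they do not affect any $L^2$ limit below.

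The Sobolev constant of $M_\varepsilon$ is uniformly bounded. To see this, extend a function $v$ from $\{r\ge\varepsilon\}$ to $M_0$ by reflecting $\chi v$ in the spheres $r=\varepsilon$. Reflection inwards is a conformal contraction, so in dimension four it does not increase the $L^2_1$ norm. Now apply the Sobolev inequality of $M_0$.

Finally, choose a smooth cutoff $\gamma_\varepsilon\in[0,1]$, equal to $0$ for $r\le\varepsilon^{3/2}$ and to $1$ for $r\ge\varepsilon$, with $|d\gamma_\varepsilon|\le C/(r|\log\varepsilon|)$. Then
$$\|d\gamma_\varepsilon\|_4^4\le C|\log\varepsilon|^{-3}\to0.\tag{7}$$

### Step 2. A gauge on $M_\varepsilon$

For a form $\alpha$ supported in $\{r\ge\varepsilon^{3/2}\}$, let $p_*\alpha$ be the sum of the push-forwards of its $X$-part and its $Z$-part. By conformal invariance, $p_*$ commutes with $d^+$, and it has norm at most $2$ on $L^4$ one-forms and on $L^2$ two-forms.

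Let $(G_0,h_0)$ be the Hodge gauge of $M_0$. A self-dual form $\omega$ on $M_\varepsilon$ satisfies $\gamma_\varepsilon\omega=\omega$, so
$$d^+p_*(\gamma_\varepsilon G_0\omega)=\omega+e_\varepsilon\omega-p_*(\gamma_\varepsilon\Pi\omega),\qquad e_\varepsilon\omega:=p_*(d\gamma_\varepsilon\wedge G_0\omega)^+.$$
By Hölder's inequality and (7), $\|e_\varepsilon\|_{L^2\to L^2}\to0$. For small $\varepsilon$, put
$$\omega'=(1+e_\varepsilon)^{-1}\omega,\qquad G_\varepsilon\omega=p_*(\gamma_\varepsilon G_0\omega'),\qquad h_\varepsilon\omega=h_0\omega'.$$
If $h_\varepsilon\omega=0$, then $\Pi\omega'=0$, so $d^+G_\varepsilon\omega=\omega$. Since $b$ is the same for $M_\varepsilon$ and $M_0$, the pair $(G_\varepsilon,h_\varepsilon)$ is a gauge. It satisfies $\|G_\varepsilon\|_{L^2\to L^4}\le C$.

For forms $\omega_\nu$ on $M_{\varepsilon_\nu}$ we have
$$\omega_\nu\to\omega\text{ in }L^2\quad\Longrightarrow\quad G_{\varepsilon_\nu}\omega_\nu\to G_0\omega\text{ in }L^4\ \text{ and }\ h_{\varepsilon_\nu}\omega_\nu\to h_0\omega.\tag{8}$$
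Indeed $\omega_\nu'\to\omega$, so $\alpha_\nu=G_0\omega_\nu'$ tends to $G_0\omega$ in $L^4$. Moreover $\|G_{\varepsilon_\nu}\omega_\nu-\alpha_\nu\|_4\le3\|\alpha_\nu\|_{L^4(r\le\varepsilon_\nu)}\to0$.

### Step 3. Inverting the Dirac operator

Let $\mathcal H=L^2(M_0;S^-)\oplus\mathbb R\oplus\mathbb R^b$. Let $\mathcal H_\varepsilon\subset\mathcal H$ be the corresponding space for $M_\varepsilon$, with orthogonal projection $\pi_\varepsilon$. Then $\pi_\varepsilon\to\pi_0=1$ strongly.

Viewed as a map into $\mathcal H_\varepsilon$, the operator $D_\varepsilon$ has index zero; this includes $D_0=D_A$. Choose a bounded finite-rank map $P:L^2(M_0;S^+)\to\mathcal H$ such that $D_0+P$ is invertible. For example, project onto $\ker D_0$ and map it isomorphically onto a complement of the image. Put
$$T_\varepsilon=D_\varepsilon+\pi_\varepsilon P:L^2_1(M_\varepsilon;S^+)\to\mathcal H_\varepsilon.$$
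These operators are uniformly bounded. Since $s$ and $F_A$ are uniformly bounded, (1) gives
$$\|\Phi\|_{L^2_1}\le C\big(\|T_\varepsilon\Phi\|+\|\Phi\|_2\big).\tag{9}$$

**Claim.** *A bounded sequence $\Phi_\nu\in L^2_1(M_{\varepsilon_\nu};S^+)$ has a subsequence that converges in $L^2$ to some $\Phi\in L^2_1(M_0;S^+)$, with $T_{\varepsilon_\nu}\Phi_\nu\rightharpoonup T_0\Phi$ weakly.*

By Rellich's theorem, a subsequence converges on compact sets away from the centres, weakly in $L^2_1$ and strongly in $L^2$. The sequence is bounded in $L^4$, so $\|\Phi_\nu\|_{L^2(r<\delta)}\le C\delta$ for small $\delta$. Hence the convergence holds in $L^2(M_0)$.

The limit has $\Phi\in L^4$ and $\nabla_A\Phi\in L^2$ on the punctured manifold. By (7), the sections $\gamma_\varepsilon\Phi$ converge in $L^2_1(M_0)$, so $\Phi\in L^2_1(M_0)$. Finally, $T_{\varepsilon_\nu}\Phi_\nu$ is bounded and converges weakly to $T_0\Phi$ away from the centres, hence weakly in $\mathcal H$. This proves the claim.

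It follows that $\|\Phi\|_{L^2_1}\le C\|T_\varepsilon\Phi\|$ for small $\varepsilon$. Otherwise there would be unit vectors $\Phi_\nu$ with $T_{\varepsilon_\nu}\Phi_\nu\to0$. By the claim and the injectivity of $T_0$, a subsequence would tend to $0$ in $L^2$, contradicting (9).

Having index zero, $T_\varepsilon$ is therefore invertible, and $R_\varepsilon=T_\varepsilon^{-1}\pi_\varepsilon$ is uniformly bounded. Applying the claim to every subsequence gives
$$v_\nu\rightharpoonup v\text{ in }\mathcal H\quad\Longrightarrow\quad R_{\varepsilon_\nu}v_\nu\to R_0v\text{ in }L^2,\text{ with bounded }L^4\text{ norms}.\tag{10}$$

### Step 4. Comparing the maps

For small $\varepsilon\ge0$, let $f_\varepsilon$ be the map (4) on $M_\varepsilon$, with gauge $(G_\varepsilon,h_\varepsilon)$ and $\ell=0$. Define
$$\hat f_\varepsilon=1+C_\varepsilon:\mathcal H\to\mathcal H,\qquad C_\varepsilon=(f_\varepsilon-T_\varepsilon)\circ R_\varepsilon.$$
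This is the product of $f_\varepsilon\circ T_\varepsilon^{-1}$ on $\mathcal H_\varepsilon$ with the identity of $\mathcal H_\varepsilon^\perp$. So it is symmetric, and $N(\hat f_\varepsilon)=N(f_\varepsilon)$ by Lemma 3(b). All the quantities in Lemma 4(b) are uniformly bounded. Hence the zeros of all the $\hat f_\varepsilon$ lie in one open ball $B$ about $0$.

Explicitly, with $\Phi=R_\varepsilon v$ and $\omega$ as in (4),
$$C_\varepsilon(v)=\big((G_\varepsilon\omega)\cdot\Phi,\ 0,\ h_\varepsilon\omega\big)-\pi_\varepsilon P\Phi.$$
Suppose $v_\nu\rightharpoonup v$. By (10), the spinors $\Phi_\nu=R_{\varepsilon_\nu}v_\nu$ converge in $L^2$ and are bounded in $L^4$. Since $Q$ is Lipschitz, the forms $\omega_\nu$ converge in $L^2$. Now (8) and (∗) give
$$C_{\varepsilon_\nu}(v_\nu)\to C_0(v)\quad\text{in norm}.$$
Also $C_0(v_\nu)\to C_0(v)$, by Lemma 4(a). Every sequence in $\overline B$ has a weakly convergent subsequence, so $\hat f_\varepsilon\to\hat f_0$ uniformly on $\overline B$.

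The map $\hat f_0$ is bounded away from zero on $\partial B\cup\{0\}$. For small $\varepsilon$, the straight-line homotopy from $\hat f_0$ to $\hat f_\varepsilon$ therefore has no zero there. Lemma 3(a) gives $N(f_\varepsilon)=N(f_0)$, and Proposition 7 follows from Lemma 5. ∎

## 6. Proof of Theorem 2

We first construct a twisted structure $\mathfrak t$ on $Z$ with $H^2(Z;L)=0$, as in [N]. Choose a homomorphism $\phi:\pi_1Z\to\mathbb Z$ that on each summand is pulled back from a surjection $\pi_1\Sigma\to\mathbb Z$ or $\pi_1S^1\to\mathbb Z$.

The manifold $Z$ is spin, and its spinor bundle carries an action of the quaternions commuting with Clifford multiplication. Twist this bundle by the holonomy $\mathbf j^{\phi}$. Since $\mathbf j\,\mathbf i\,\mathbf j^{-1}=-\mathbf i$, the line $\mathbb R\mathbf i$ becomes a line bundle $L$ with holonomy $(-1)^\phi$. This defines $\mathfrak t$. We have $H^*(S^1;L)=0$ and $H^0(\Sigma;L)=H^2(\Sigma;L)=0$. The Künneth formula and (3) give $H^2(Z;L)=0$.

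Now use the given diffeomorphism to write $M=X\#Z=X'\#Z$. The two orientations agree, because both sums have signature $-8n\ne0$. Using the first decomposition, extend $L$ trivially over $X$. In the second decomposition, $L$ is trivial over the simply connected $X'$, and it restricts to some line bundle $L'$ over $Z$. By (3),
$$H^2(X;\mathbb R)\cong H^2(M;L)\cong H^2(X';\mathbb R)\oplus H^2(Z;L').$$
Comparing dimensions gives $H^2(Z;L')=0$. The same splittings with integer coefficients, modulo torsion, then give an isometry
$$\theta:H^2(X;\mathbb Z)\to H^2(X';\mathbb Z).$$

Let $c\in\mathcal K(X)$. In the second decomposition, the structure $\mathfrak s_c\#\mathfrak t$ has the form $\mathfrak s_{\theta c}\#\mathfrak t'$, where $\mathfrak t'$ is a twisted structure with line bundle $L'$. Applying Propositions 6 and 7 to both decompositions gives
$$SW(X',\theta c)=N(M,\mathfrak s_c\#\mathfrak t)=SW(X,c)=1.$$
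So $\theta$ maps $\mathcal K(X)$ injectively into $\mathcal K(X')$. Exchanging $X$ and $X'$ shows that these finite sets have the same size. Hence $\theta(\mathcal K(X))=\mathcal K(X')$. ∎
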